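\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\lv}{\mathbf{1}}
\newcommand{\Tc}{\mathcal{T}}

\begin{document}
\title{Age-Optimal Updating for an Energy Harvesting Source with Erasures:\\ The Exact Policy for Every Finite Battery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a sensor that stores harvested energy in a battery of $B$ units and spends it on status updates over an erasure channel. The goal is to minimize the long-term average Age of Information (AoI). In continuous time, earlier solutions address only $B=1$ and $B=\infty$, within restricted classes of policies. We solve the problem among all online policies for every finite $B$, with no feedback, perfect feedback, or any memoryless noisy feedback. For Poisson energy arrivals, the optimal policy transmits when the sensor's estimate of the AoI reaches a threshold that strictly decreases with the battery level. The thresholds are the unique solution of $B$ balance equations, and a monotone iteration with one bisection finds them. We then prove that monotone thresholds remain optimal under Markov-modulated batch energy arrivals and random two-way delays. This rests on an exchange inequality that holds on every sample path. As a by-product, we show that the published policy for a unit battery without feedback is strictly suboptimal for every erasure probability in $(0,1)$.
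\end{abstract}

\section{Introduction}
The Age of Information (AoI) at time $t$ is $t-U(t)$, where $U(t)$ is the generation time of the freshest update held by the destination~\cite{kaul}. One branch of the literature evaluates this metric for given queueing disciplines, and another chooses the update times that minimize it; see the survey~\cite{survey}. In the second branch, threshold rules are known to be optimal under random service times~\cite{sun}, and under erasures with random two-way delays~\cite{pan}, when there is no battery to manage.

An energy harvesting (EH) source must also decide how much energy to keep in reserve~\cite{lazy,bcu}. For Poisson energy arrivals and an error-free channel, this problem is well understood. Reference~\cite{wu} treats unit and infinite batteries. References~\cite{arafaIT,bsum} show that, for any finite battery, it is optimal to use AoI thresholds that are monotone in the battery level.

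Much less is known when updates can be erased. Feng and Yang~\cite{fy} treat the infinite battery without and with feedback, within classes of bounded policies, and leave the finite battery as an open direction. For the case without feedback, Bacinoglu and Uysal-Biyikoglu~\cite{bu} propose battery-dependent thresholds on the expected AoI, following a discrete-time result in~\cite{bcu}. They pose the problem of finding the best thresholds, and solve it for a unit battery and no erasures. Arafa, Yang, Ulukus and Poor~\cite{arafaA,arafaG} study a unit battery with erasures. With feedback, they find the best threshold-greedy policy. Without feedback, they conclude that a threshold on the time since the last attempt is optimal, and that it is zero for erasure probabilities of at least $1/2$. In discrete time, threshold properties with perfect feedback appear in~\cite{ceran}, and the conditional expected AoI is used for scheduling under imperfect feedback in~\cite{zhu}.

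In this paper, we solve the finite battery problem. We allow any memoryless feedback channel and impose no boundedness or renewal condition on the policies. We consider two scenarios:

1) \emph{Poisson energy arrivals and instantaneous updates.} This is the model of~\cite{fy} with a finite battery. Theorem~\ref{thm:main} identifies the optimal policy, proves that its thresholds are unique, and gives a convergent procedure for computing them. This answers the finite battery questions of~\cite{fy} and~\cite{bu}. It also shows that the no-feedback conclusion of~\cite{arafaA,arafaG} does not hold among all online policies (Theorem~\ref{thm:unit}).

2) \emph{Correlated energy arrivals and random delays.} Here energy arrives in batches modulated by a Markov chain, and both updates and feedback take a random time. Theorem~\ref{thm:general} shows that thresholds on the estimated AoI, monotone in the battery level, are still optimal.

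Two features make the problem harder than the error-free one. With imperfect feedback the sensor never knows that the AoI has been reset, so there is no renewal epoch over which to optimize. Moreover, monotonicity in the battery level can fail in related EH problems~\cite{sayedana}. We avoid both difficulties by comparing the $n$th attempt times of two policies, for every $n$, on the same sample path. In the first scenario, this turns \emph{every} monotone threshold policy into a lower bound for all policies. In the second, it yields a submodularity inequality.

Several tools are borrowed. Lattice comparisons come from Topkis~\cite{topkis}, and monotonicity of event times is a theme of~\cite{gy}. Our two-sided bound has the form of Odoni's bounds~\cite{odoni}. Virtual policies that discard energy are used in~\cite{fy}, and the vanishing discount method is applied to the error-free problem in~\cite{bsum}.

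Sec.~\ref{sec:model} gives the model. Sec.~\ref{sec:poisson} and Sec.~\ref{sec:general} treat the two scenarios. Sec.~\ref{sec:small} works out small batteries, and Sec.~\ref{sec:conclusion} concludes. Some proofs are placed in the appendix.

\section{System Model and Problem Formulation}\label{sec:model}
Energy units arrive as a Poisson process of rate one, and $A(s,t]$ is the amount arriving in $(s,t]$. The battery holds $B$ units, $1\le B<\infty$, and excess energy is lost. Its level is $E(t)$. Each update attempt uses one unit, carries a fresh sample, and takes no time. Several attempts may be made in succession at one instant. Energy arriving at time $t$ is processed before any attempt at $t$.

The $n$th attempt is delivered if $Z_n=1$ and erased if $Z_n=0$. The sensor then observes a feedback symbol $Y_n$. The pairs $(Z_n,Y_n)$ are i.i.d.\ and independent of the energy process. Let $p:=\Pb[Z_n=1]\in(0,1]$, $q:=1-p$, and
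\[
Q_n:=\Pb[Z_n=0\mid Y_n].
\]
We write $Q$ for a generic copy, so $\Eb[Q]=q$. Without feedback, $Q=q$. With perfect feedback, $Q=1-Z$.

An \emph{online policy} is a nondecreasing sequence $\pi=\{l_n\}_{n\ge1}$ in $[0,\infty]$, where $l_n$ is a stopping time for the filtration generated by the energy process, a private random seed, and $Y_1,\dots,Y_{n-1}$. Since $l_n\ge l_{n-1}$, these symbols are available when needed. We set $l_0:=0$.

Suppose the system starts in state $(b,a)$, i.e., with battery level $b$ and AoI $a$. Unrolling the battery recursion shows that the energy available for the $n$th attempt at time $t\ge l_{n-1}$ is
\begin{equation}\label{eq:energy}
e_n(t)=\min\Big\{B,\ b+A(0,t]-(n-1),\ \min_{1\le k<n}\big(B+A(l_k,t]-(n-k)\big)\Big\}.
\end{equation}
We require $e_n(l_n)\ge1$ whenever $l_n<\infty$. Equivalently, for all such $n$ and all $1\le k<n$,
\begin{equation}\label{eq:feasible}
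n\le b+A(0,l_n],\qquad n-k+1\le B+A(l_k,l_n].
\end{equation}

Let $\Delta(t)$ be the AoI, $R(T):=\int_0^T\Delta(t)\,dt$, and let $M(T)$ count the attempts in $[0,T]$. We minimize
\[
J_c(\pi):=\limsup_{T\to\infty}\frac{\Eb[R(T)+cM(T)]}{T}
\]
over all online policies satisfying (\ref{eq:feasible}). The average AoI is $J_0$. The price $c$ per attempt arises naturally in the proof, so we keep it.

Define the \emph{estimated AoI} by $m(t):=t-y_{M(t)}$, where
\begin{equation}\label{eq:stamp}
y_0:=-a,\qquad y_n:=Q_ny_{n-1}+(1-Q_n)l_n .
\end{equation}
Thus $m$ grows at unit rate and is multiplied by $Q_n$ at the $n$th attempt. Given the energy process, the seed and all feedback symbols, the times $l_n$ are fixed and the attempts fail independently with probabilities $Q_n$. Hence $m(t)$ is the conditional mean of $\Delta(t)$, and $\Eb[R(T)]=\Eb\int_0^Tm(t)\,dt$.

\begin{Definition}[Monotone Threshold Policy]
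Let $\Tc:=\{\tau\in\mathbb{R}^B:\tau_1\ge\dots\ge\tau_B\ge0\}$ and $\tau_0:=\infty$. For $\tau\in\Tc$, the policy $\pi_\tau$ makes an attempt whenever $m(t)\ge\tau_{E(t)}$. That is, $l_n$ is the first $t\ge l_{n-1}$ with $t-y_{n-1}\ge\tau_{e_n(t)}$.
\end{Definition}

\section{Status Updating With Poisson Energy Arrivals}\label{sec:poisson}
In this section, we attach a lower bound to each $\tau\in\Tc$, and then find the $\tau$ whose policy meets its own bound.

\subsection{The Time to the Next Delivery}
Let $\nu$ be the first index with $Z_\nu=1$, and let $S:=l_\nu$ be the first delivery time. Define
\[
w_b(a;\tau):=\Eb[S]\ \text{ under $\pi_\tau$ from }(b,a),\qquad u_b(a;\tau):=\Eb[Q\,w_{b-1}(Qa;\tau)].
\]
For $b\ge1$, $u_b$ is the value of $\Eb[S]$ when the sensor attempts at once and then follows $\pi_\tau$. We drop $\tau$ when it is clear. Each attempt under $\pi_\tau$ occurs at most $\tau_1$ after energy becomes available, so $w_b\le(1+\tau_1)/p$. Put $\kappa:=\Eb[Q(1-Q)]/p$, and note that
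\begin{equation}\label{eq:kappa}
\Eb\sum_{n<\nu}(1-Q_n)=\sum_{n\ge1}q^{n-1}\Eb[Q(1-Q)]=\kappa,\qquad \Eb[(1-Q)(1-Q+\kappa)]=p.
\end{equation}

We say that a policy \emph{respects} $\tau$ if it attempts only when $m(t)\ge\tau_{E(t)}$. A policy that applies this condition after discarding some energy still respects $\tau$, because the thresholds are monotone.

\begin{Lemma}\label{lem:compare}
Run $\pi_\tau=\{l_n\}$ from $(b,a)$. On the same sample path, run a policy $\{l_n'\}$ that respects $\tau$ from $(b',a')$, where $b'\le b$ and $a'\le a$. Then $l_n\le l_n'$ for all $n$. Consequently,
\begin{equation}\label{eq:strict}
\Eb[S']\ge\Eb[S]+p\,\Eb[l_1'-l_1].
\end{equation}
\end{Lemma}
\begin{Proof}
Assume $l_k\le l_k'$ for $k<n$, and let $t=l_n'<\infty$. By (\ref{eq:stamp}), $y_{n-1}\le y'_{n-1}$. By (\ref{eq:energy}), $e_n(t)\ge e_n'(t)$. Therefore
\[
t-y_{n-1}\ge t-y'_{n-1}\ge\tau_{e'_n(t)}\ge\tau_{e_n(t)},
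\]
and $l_n\le t$. Finally, $S'-S\ge Z_1(l_1'-l_1)$, and $Z_1$ is independent of the first attempt times.
\end{Proof}

\begin{Lemma}\label{lem:w}
For every $\tau\in\Tc$:
\begin{enumerate}
\item $w_b(a;\tau)$ is nonincreasing in $b$ and $a$, nondecreasing in $\tau$, and $1$-Lipschitz in $a$.
\item For $b\ge1$, $w_b(a)=u_b(a)$ if $a\ge\tau_b$, and $w_b(a)>u_b(a)$ if $a<\tau_b$.
\item For $a<\tau_b$, $w_b'(a)=-1+w_b(a)-w_{b^+}(a)$, where $b^+:=\min\{b+1,B\}$.
\item For $a\le\tau_B$, $w_b(a)\ge\tau_B-a+\kappa\tau_B$. The inequality is strict if $\tau_b>\tau_B$.
\item $w_0(0)\le B+(\tau_B+q)/p$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
1) Monotonicity follows from Lemma~\ref{lem:compare}. Comparing with a policy that first idles for time $\delta$ and discards the arrivals in that period gives $w_b(a)\le\delta+w_b(a+\delta)$.

2) The equality holds by definition. If the first attempt is moved to time zero and the threshold rule is followed afterwards, the induction in Lemma~\ref{lem:compare} applies from $n=2$ on. So no attempt becomes later, and (\ref{eq:strict}) gives the strict inequality.

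3) For $a+\delta\le\tau_b$, conditioning on the first arrival gives
\[
w_b(a)=\int_0^\delta e^{-s}\big(1+w_{b^+}(a+s)\big)ds+e^{-\delta}w_b(a+\delta).
\]
The claim follows since $w_{b^+}$ is continuous.

4) Consider the schedule that ignores the battery and attempts whenever $m=\tau_B$. The same induction, using only (\ref{eq:stamp}), shows that it is never later than $\pi_\tau$. Its first attempt is at $\tau_B-a$ and its subsequent gaps are $(1-Q_n)\tau_B$. Now apply (\ref{eq:kappa}). If $\tau_b>\tau_B$, the first attempt of $\pi_\tau$ is strictly later with positive probability.

5) Waiting for one arrival gives $w_{b-1}(0)\le1+w_b(0)$. Also, $w_B(0)=\tau_B+u_B(\tau_B)\le\tau_B+q(1+w_B(0))$.
\end{Proof}

\subsection{A Lower Bound}
Fix $\tau\in\Tc$. Define potentials with $h_b'=w_b$ by
\[
h_0(a):=\int_0^aw_0(x)\,dx,\qquad h_b(a):=\Eb[h_{b-1}(Q\tau_b)]+\int_{\tau_b}^aw_b(x)\,dx\quad(b\ge1).
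\]
Relative to these potentials, the cost of an attempt and the cost rate of waiting are
\[
G_b(a):=\Eb[h_{b-1}(Qa)]-h_b(a),\qquad L_b(a):=a+w_b(a)+h_{b^+}(a)-h_b(a).
\]
Let $\lambda_b:=L_b(0)$ for $0\le b\le B$. In particular, $\lambda_B=w_B(0)$. Finally, let
\[
f_b(a;\tau):=pa-\Eb[(1-Q)\,w_{b-1}(Qa;\tau)],
\]
which is continuous and strictly increasing in $a$.

\begin{Lemma}\label{lem:sign}
For $b\ge1$, $G_b$ is nonincreasing, positive on $[0,\tau_b)$ and zero on $[\tau_b,\infty)$. For $b\ge0$, $L_b(a)=\lambda_b$ when $a\le\tau_b$, and $L_b$ is strictly increasing on $[\tau_b,\infty)$. Moreover,
\begin{align}
\lambda_b-\lambda_{b-1}&=f_b(\tau_b),\qquad 1\le b<B,\label{eq:diff}\\
\lambda_B-\lambda_{B-1}&=\Eb\int_{Q\tau_B}^{\tau_B}w_{B-1}(x)\,dx-w_{B-1}(\tau_B)+w_B(\tau_B).\label{eq:top}
\end{align}
\end{Lemma}
\begin{Proof}
We have $G_b(\tau_b)=0$ and $G_b'=u_b-w_b$, so Lemma~\ref{lem:w}.2 proves the first claim. Lemma~\ref{lem:w}.3 gives $L_b'=0$ below $\tau_b$. In particular, $L_0$ is constant.

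Let $b\ge1$ and $a\ge\tau_b$. Then $w_b(a)=u_b(a)$ and $h_b(a)=\Eb[h_{b-1}(Qa)]$. If $b<B$, then $a\ge\tau_{b+1}$ as well, so $h_{b+1}(a)=\Eb[h_b(Qa)]$. Substituting,
\begin{equation}\label{eq:commute}
L_b(a)=\Eb[L_{b-1}(Qa)]+f_b(a)+\lv_{b=B}\,\Eb[(h_{B-1}-h_B)(Qa)].
\end{equation}
The last term is nondecreasing because $w_{B-1}\ge w_B$. By induction on $b$, $L_b$ is nondecreasing everywhere and strictly increasing on $[\tau_b,\infty)$.

Taking $a=\tau_b$ in (\ref{eq:commute}) gives (\ref{eq:diff}), since $Q\tau_b\le\tau_{b-1}$. Evaluating $L_B-L_{B-1}$ at $\tau_B$ gives (\ref{eq:top}).
\end{Proof}

For any policy, let $(b_n,a_n)$ be the value of $(E,m)$ just before its $n$th attempt. Its \emph{excess cost} relative to $\tau$ is
\[
\Gamma(T):=\int_0^T\big(L_{E(t)}(m(t))-\lambda_{E(t)}\big)dt+\sum_{n\le M(T)}G_{b_n}(a_n).
\]
By Lemma~\ref{lem:sign}, $\Gamma$ is nonnegative and nondecreasing, and it vanishes under $\pi_\tau$.

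\begin{Theorem}[Lower Bound]\label{thm:lower}
For every $\tau\in\Tc$ and every initial state,
\begin{equation}\label{eq:bracket}
\min_b\lambda_b\le\inf_\pi J_0(\pi)\le J_0(\pi_\tau)\le\max_b\lambda_b .
\end{equation}
More precisely, every online policy with $J_0(\pi)<\infty$ satisfies
\begin{equation}\label{eq:identity}
\Eb[R(T)]=\Eb\int_0^T\lambda_{E(t)}\,dt+\Eb[\Gamma(T)]+O(\sqrt T).
\end{equation}
\end{Theorem}
\begin{Proof}
The process $h_{E(t)}(m(t))$ changes in three ways. It drifts at rate $w_{E(t)}(m(t))$. It jumps by $h_{b^+}-h_b$ at an arrival that finds level $b$, and arrivals have intensity one. It jumps by $h_{b_n-1}(Q_na_n)-h_{b_n}(a_n)$ at the $n$th attempt. Since $Q_n$ is independent of $(l_n,b_n,a_n)$, this last jump has conditional mean $G_{b_n}(a_n)$.

All terms are integrable, because $M(T)\le B+A(0,T]$ and $m(t)\le a+t$. Adding $\Eb\int_0^Tm(t)\,dt$, we obtain
\[
\Eb[R(T)]=\Eb\int_0^T\lambda_{E(t)}\,dt+\Eb[\Gamma(T)]+h_b(a)-\Eb[h_{E(T)}(m(T))].
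\]
The potentials are bounded below, which proves the last inequality in (\ref{eq:bracket}).

Next, $m(t)\ge m(T)-(T-t)$ for $t\le T$, so $m(T)^2\le a^2+2\int_0^Tm(t)\,dt$. If $J_0(\pi)<\infty$, it follows that $\Eb[m(T)]=O(\sqrt T)$. The potentials grow at most linearly, so (\ref{eq:identity}) holds. Since $\Gamma\ge0$, the first inequality in (\ref{eq:bracket}) follows.
\end{Proof}

\subsection{Optimal Online Status Updating}
It remains to make the numbers $\lambda_b$ equal. We first bound the effect of raising the thresholds, using a virtual policy.

\begin{Lemma}\label{lem:shift}
Let $\tau,\tau'\in\Tc$ satisfy $\tau'\le\tau+\epsilon$ componentwise, and let $0\le\delta\le\epsilon$. Then
\[
w_b(a+\delta;\tau')\le w_b(a;\tau)+\epsilon-\delta+\kappa\epsilon .
\]
The inequality is strict if $\delta<\epsilon$ and $\tau_B'=\tau_B$.
\end{Lemma}
\begin{Proof}
Start a virtual policy from $(b,a+\delta)$. It pauses for time $\epsilon-\delta$ at the start, and for time $(1-Q_n)\epsilon$ after its $n$th attempt. It discards energy that arrives during pauses. At all other times it attempts when $m-\epsilon$ is at least the $\tau$-threshold of its retained battery level.

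An attempt and its pause take $m-\epsilon$ to $Q_nm+(1-Q_n)\epsilon-\epsilon=Q_n(m-\epsilon)$. With the pauses cut out, the arrivals are still Poisson by the strong Markov property. So the retained battery level and $m-\epsilon$ evolve as under $\pi_\tau$ from $(b,a)$. By (\ref{eq:kappa}), the expected first delivery time of the virtual policy equals the right-hand side of the claim. The policy respects $\tau'$, so Lemma~\ref{lem:compare} gives the inequality.

The first virtual attempt is not before $\epsilon-\delta+\max\{\tau_B-a,0\}$. If $\tau'_B=\tau_B$, then $\pi_{\tau'}$ attempts no later than the larger of $\tau_B-a$ and the $B$th arrival time. For $\delta<\epsilon$ this is strictly earlier with positive probability, and (\ref{eq:strict}) applies.
\end{Proof}

Taking $\delta=0$ shows that $w_b(a;\tau)$ is Lipschitz in $\tau$. For $1\le b<B$, let $\Phi_b(\tau)$ be the unique zero of $f_b(\,\cdot\,;\tau)$ in $[0,\infty)$.

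\begin{Lemma}\label{lem:fixed}
For each $\theta\ge0$, there is exactly one $\tau(\theta)\in\Tc$ with $\tau_B=\theta$ and $\lambda_0=\dots=\lambda_{B-1}$. It is the increasing limit of the iteration
\begin{equation}\label{eq:iterate}
\tau^{(0)}=(\theta,\dots,\theta),\qquad \tau^{(k+1)}=\big(\Phi_1(\tau^{(k)}),\dots,\Phi_{B-1}(\tau^{(k)}),\theta\big).
\end{equation}
Its components strictly decrease in $b$. Each is nondecreasing and $1$-Lipschitz in $\theta$.
\end{Lemma}
\begin{Proof}
By (\ref{eq:diff}), the desired vectors are the fixed points of (\ref{eq:iterate}). By Lemma~\ref{lem:w}.1, $\Phi_b(\tau)$ is nonincreasing in $b$, nondecreasing in $\tau$, and at most $w_0(0;\tau)$. Lemma~\ref{lem:w}.4 and (\ref{eq:kappa}) give $f_b(\tau_B;\tau)\le0$. Hence
\begin{equation}\label{eq:above}
\Phi_b(\tau)\ge\tau_B,\quad\text{with strict inequality if }\tau_{b-1}>\tau_B.
\end{equation}

Let $\tau'\le\tau+\epsilon$ and $x=\Phi_b(\tau)$. Apply Lemma~\ref{lem:shift} with $a=Qx$ and $\delta=Q\epsilon$, and use (\ref{eq:kappa}):
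\[
\Eb[(1-Q)\,w_{b-1}(Q(x+\epsilon);\tau')]\le px+\epsilon\,\Eb[(1-Q)(1-Q+\kappa)]=p(x+\epsilon).
\]
Since $\Pb[Q<1]>0$, we conclude that
\begin{equation}\label{eq:contract}
\Phi_b(\tau')\le\Phi_b(\tau)+\epsilon,\quad\text{with strict inequality if $\epsilon>0$ and }\tau_B'=\tau_B.
\end{equation}

The iterates therefore stay in $\Tc$ and increase, and they are bounded by Lemma~\ref{lem:w}.5. By (\ref{eq:contract}), the map is continuous, so the limit is a fixed point. The strict part of (\ref{eq:contract}) excludes two fixed points at sup-norm distance $\epsilon>0$. If $\theta$ is raised by $\epsilon$, induction shows that each component of each iterate rises by an amount in $[0,\epsilon]$. This proves the claims about $\theta$.

At the fixed point, (\ref{eq:above}) and $\tau_0=\infty$ give $\tau_b>\theta$ for all $b<B$. Suppose $\tau_{b-1}>\tau_b$ and $b+1<B$. By (\ref{eq:strict}), $w_{b-1}>w_b$ on $[0,\tau_b]$. Hence $f_{b+1}(\tau_b)>f_b(\tau_b)=0$, and $\tau_{b+1}<\tau_b$.
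\end{Proof}

\begin{Lemma}\label{lem:unique}
Let $\tau,\tau'\in\Tc$ be distinct, with $\tau_B>0$. Under $\pi_{\tau'}$, the excess cost relative to $\tau$ satisfies $\liminf_{T\to\infty}\Eb[\Gamma(T)]/T>0$.
\end{Lemma}
The proof is in Appendix~\ref{app:unique}. We can now state the main result.

\begin{Theorem}[Optimal Updating with a Finite Battery]\label{thm:main}
For every $B\ge1$, $p\in(0,1]$, feedback channel and $c\ge0$, the equations
\begin{align}
p\tau_b&=\Eb[(1-Q)\,w_{b-1}(Q\tau_b;\tau)],\qquad 1\le b<B,\label{eq:bal1}\\
\Eb\int_{Q\tau_B}^{\tau_B}w_{B-1}(x;\tau)\,dx&=w_{B-1}(\tau_B;\tau)-w_B(\tau_B;\tau)+c\label{eq:bal2}
\end{align}
have exactly one solution $\tau^*\in\Tc$. It has the following properties.
\begin{enumerate}
\item From every initial state, $\pi_{\tau^*}$ is optimal among all online policies, and
\[
\min_\pi J_c(\pi)=w_B(0;\tau^*).
\]
No other vector in $\Tc$ gives an optimal policy.
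\item $\tau_1^*>\dots>\tau_B^*>0$, and each threshold is nondecreasing in $c$.
\item Let $\psi(\theta)$ be the right-hand side of (\ref{eq:top}) at $\tau(\theta)$. Then $\psi$ is continuous and strictly increasing, and $\tau^*=\tau(\theta^*)$ for the root $\theta^*\in(0,c+1/p]$ of $\psi(\theta)=c$.
\end{enumerate}
\end{Theorem}
\begin{Proof}
At $\tau(\theta)$ we have $\lambda_b=\lambda_B-\psi(\theta)\lv_{b<B}$. Under any policy, the number of attempts differs from the number of stored arrivals by at most $B$. So $\Eb[M(T)]=\Eb\int_0^T\lv_{E(t)<B}\,dt+O(1)$, and (\ref{eq:identity}) becomes
\begin{equation}\label{eq:priced}
\Eb[R(T)+\psi(\theta)M(T)]=\lambda_BT+\Eb[\Gamma(T)]+O(\sqrt T).
\end{equation}
Thus $\pi_{\tau(\theta)}$ minimizes $J_{\psi(\theta)}$, whatever the sign of $\psi(\theta)$, and the minimum is $\lambda_B=w_B(0;\tau(\theta))$. For $\theta>0$, Lemma~\ref{lem:unique} shows that no other vector in $\Tc$ attains it. Hence $\psi$ is injective on $(0,\infty)$. It is continuous on $[0,\infty)$ by Lemmas~\ref{lem:w}, \ref{lem:shift} and~\ref{lem:fixed}.

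At $\theta=0$ we have $w_B(0)=qw_{B-1}(0)$ and $\tau_{B-1}(0)>0$, so $\psi(0)=-pw_{B-1}(0)<0$. The greedy policy, which spends each unit on arrival, has attempt rate one and average AoI $1/p$. Therefore
\[
1/p+\psi(\theta)\ge w_B(0;\tau(\theta))\ge\theta .
\]
It follows that $\psi$ is strictly increasing and takes the value $c$ exactly once, at a point of $(0,c+1/p]$. By (\ref{eq:diff}) and (\ref{eq:top}), equations (\ref{eq:bal1})--(\ref{eq:bal2}) say precisely that $\tau=\tau(\tau_B)$ and $\psi(\tau_B)=c$. The remaining claims follow from Lemma~\ref{lem:fixed}.
\end{Proof}

The thresholds can thus be computed by running (\ref{eq:iterate}) inside a bisection on $\theta$. For $c=0$, (\ref{eq:bracket}) bounds the suboptimality of any approximation. In the two settings of~\cite{fy}, equation (\ref{eq:bal1}) reads
\[
\tau_b=w_{b-1}(q\tau_b)\quad\text{(no feedback)},\qquad \tau_b=w_{b-1}(0)\quad\text{(perfect feedback)}.
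\]
In words, unless the battery is full, the threshold equals the expected time from a successful attempt at that threshold to the following delivery. For $p=1$ we have $w_B(0)=\tau_B$, which recovers the identity between the smallest threshold and the optimal AoI in~\cite{arafaIT,bsum}.

\section{Status Updating With Correlated Energy and Random Delays}\label{sec:general}
In this section, we remove the assumptions of Poisson arrivals and instantaneous transmission.

The $n$th attempt now starts a \emph{round} of length $D_n$. If $Z_n=1$, the update is delivered at $l_n+D_n'$, where $0\le D_n'\le D_n$. The symbol $Y_n$, which includes the value of $D_n$, is received at $l_n+D_n$. As in~\cite{pan}, the sensor waits for the end of the round, so $l_{n+1}\ge l_n+D_n$. Energy continues to arrive during a round.

The triples $(Z_n,Y_n,D_n')$ are i.i.d.\ and independent of the energy process. The entries of one triple may be dependent. Between rounds, $m(t)$ as defined by (\ref{eq:stamp}) is still the conditional mean of the AoI.

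\subsection{An Exchange Inequality}
For two policies, let $\pi\wedge\pi':=\{\min(l_n,l_n')\}$ and $\pi\vee\pi':=\{\max(l_n,l_n')\}$. The next result holds for an arbitrary process of integer energy arrivals, and for any side information about that process.

\begin{Theorem}[Exchange Inequality]\label{thm:exchange}
Let $b\le b'$ and $a\le a'$. Let $\pi$ and $\pi'$ be feasible online policies from $(b,a)$ and $(b',a')$, respectively. Then $\pi\vee\pi'$ and $\pi\wedge\pi'$ are feasible online policies from $(b,a)$ and $(b',a')$, respectively. For every nondecreasing $g$, every $t$ and every sample path,
\[
g(\Delta^{\pi\vee\pi'}(t))+g(\Delta^{\pi\wedge\pi'}(t))\le g(\Delta^{\pi}(t))+g(\Delta^{\pi'}(t)).
\]
\end{Theorem}
\begin{Proof}
Minima and maxima preserve stopping times and the constraint $l_{n+1}\ge l_n+D_n$. They also preserve the first inequality in (\ref{eq:feasible}), with the stated initial levels.

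For the second inequality in (\ref{eq:feasible}), consider the interval between attempts $k$ and $n$. Under $\pi\wedge\pi'$, it contains the corresponding interval of the policy whose $n$th attempt is earlier. Under $\pi\vee\pi'$, it contains that of the policy whose $k$th attempt is later. So both new policies are feasible.

Let $s_j$ and $s_j'$ be the generation times of the $j$th successful update under $\pi$ and $\pi'$, with $s_0=-a$ and $s_0'=-a'$. This update has the same attempt index, and hence the same delay, under all four policies. Let $k$ and $k'$ be the numbers of updates delivered by time $t$ under $\pi$ and $\pi'$. Then $\pi\vee\pi'$ has delivered $\min(k,k')$ and $\pi\wedge\pi'$ has delivered $\max(k,k')$.

If $k=k'$, the two new time stamps at the destination are a permutation of the old ones. If $k<k'$, then $s'_{k'}<s_{k'}$. So $\pi\wedge\pi'$ has the same time stamp $s'_{k'}$ as $\pi'$, while $\pi\vee\pi'$ has time stamp $\max(s_k,s_k')\ge s_k$. The case $k>k'$ is symmetric.
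\end{Proof}

Consider any cost $\Eb\int g(\Delta(t))\,\omega(dt)$, with $g\ge0$ nondecreasing and $\omega$ a measure. Let $V(b,a)$ be its infimum, and let $W(b,a)$ be its infimum over policies with $l_1=0$. If $\pi$ attempts at time zero, so does $\pi\wedge\pi'$. Hence, when these values are finite,
\begin{equation}\label{eq:regret}
0\le W(b',a')-V(b',a')\le W(b,a)-V(b,a),\qquad 1\le b\le b',\quad a\le a'.
\end{equation}
Thus, for any energy process, horizon and AoI penalty, the states in which an immediate attempt loses nothing form an upper set.

\subsection{Optimal Online Status Updating}
We now let the energy be driven by an observed phase $I(t)$, an irreducible Markov chain on a finite set. In phase $i$, with rate $r(i,j,k)$, the phase becomes $j$ and $k\in\{0,\dots,B\}$ units arrive. We allow $j=i$ and assume that some rate with $k\ge1$ is positive. This includes Markov-modulated Poisson arrivals and both recharge models of~\cite{arafaIT}. We also assume $\Eb[D_n^2]<\infty$.

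The state between rounds is $x=(i,b,a)$, consisting of the phase, the battery level and the estimated AoI. A monotone threshold policy is now given by numbers $\tau_{i,1}\ge\dots\ge\tau_{i,B}\ge0$, with $\tau_{i,0}:=\infty$. It attempts as soon as no round is in progress and $m(t)\ge\tau_{I(t),E(t)}$.

For $\alpha\in(0,1]$, let $V_\alpha(x)$ be the infimum of $\Eb\int_0^\infty e^{-\alpha t}\Delta(t)\,dt$ from $x$, and let $v_\alpha:=\min_iV_\alpha(i,B,0)$.

\begin{Lemma}\label{lem:discount}
For each $\alpha\in(0,1]$, a monotone threshold policy with thresholds $\tau^\alpha$ attains $V_\alpha$ from every state. There is a constant $C$, independent of $\alpha$, such that $V_\alpha$ is $C$-Lipschitz in $a$ and
\[
\alpha v_\alpha\le C,\qquad 0\le V_\alpha(i,b,a)-v_\alpha\le C(1+a),\qquad \tau^\alpha_{i,b}\le C\quad(b\ge1).
\]
\end{Lemma}
The threshold form comes from (\ref{eq:regret}). The full proof is in Appendix~\ref{app:discount}.

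\begin{Theorem}[Optimality of Monotone Thresholds]\label{thm:general}
For every finite $B$, every $p\in(0,1]$, every feedback channel, and every energy and delay model as above, some monotone threshold policy with finite thresholds minimizes $J_0$ among all online policies, from every initial state.
\end{Theorem}
\begin{Proof}
By Lemma~\ref{lem:discount} and the Arzel\`a--Ascoli theorem, there is a sequence $\alpha\downarrow0$ along which $\alpha v_\alpha\to\lambda$, $\tau^\alpha\to\tau$, and $V_\alpha-v_\alpha\to h\ge0$ locally uniformly. For any policy $\pi$ from $x$,
\[
\alpha V_\alpha(x)\le\alpha^2\int_0^\infty e^{-\alpha T}\Eb[R(T)]\,dT .
\]
Letting $\alpha\downarrow0$ gives $J_0(\pi)\ge\lambda$.

We show that the policy with thresholds $\tau$ attains $\lambda$. Let $t_n:=l_n+D_n$, $t_0:=0$, and let $x_n$ be the state at the end of round $n$. Under the thresholds $\tau^\alpha$,
\[
V_\alpha(x)-v_\alpha=\Eb\Big[\int_0^{t_1}e^{-\alpha t}(\Delta(t)-\alpha v_\alpha)\,dt+e^{-\alpha t_1}(V_\alpha(x_1)-v_\alpha)\Big].
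\]
Almost surely, the energy process does not jump at any of the finitely many times $\tau_{j,k}-a$, nor at the limiting value of $t_1$ when $D_1>0$. Hence $(l_1,t_1,x_1)$ converges almost surely to its value under $\tau$. Also, $t_1$ is at most $C+D_1$ plus the first energy arrival time, which is a square integrable bound. Dominated convergence gives
\[
h(x)=\Eb\Big[\int_0^{t_1}(\Delta(t)-\lambda)\,dt+h(x_1)\Big]\quad\text{under }\tau.
\]

The cost of a round is affine in the initial AoI, so this identity applies conditionally to every round, given the observed history. Let $N$ be the first $n$ with $t_n>T$. Summing over rounds and using $h\ge0$ yields $\Eb[R(T)]\le h(x)+\lambda\Eb[t_N]$. Finally, $N\le M(T)+1$, so $\Eb[N]=O(T)$ and
\[
\Eb[t_N]-T\le\Big(\Eb\sum_{n\le N}(t_n-t_{n-1})^2\Big)^{1/2}=O(\sqrt T).
\]
Thus the average AoI is at most $\lambda$.
\end{Proof}

\section{Results for Small Batteries}\label{sec:small}
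In this section, we evaluate Theorem~\ref{thm:main} for $c=0$ and compare it with earlier work. Decimal values are rounded solutions of the displayed equations.

\subsection{Status Updating Without Feedback}
Let $B=1$, and let $\xi_n$ be the time from $l_{n-1}$ to the next energy arrival. References~\cite{arafaA} and~\cite[Sec.~III-A]{arafaG} argue that $l_n-l_{n-1}$ may be taken to depend on $\xi_n$ alone. Optimizing in that class gives
\begin{equation}\label{eq:old}
l_n-l_{n-1}=\max\{\gamma,\xi_n\},
\end{equation}
with $\gamma=0$ when $q\ge1/2$. However, earlier attempt times carry information about the AoI even without feedback, and the restriction has a cost.

\begin{Theorem}\label{thm:unit}
Let $B=1$ and $0<p<1$, with no feedback. For every $\gamma\ge0$, policy (\ref{eq:old}) has strictly larger average AoI than $\pi_{\tau^*}$. In particular, greedy updating is never optimal.
\end{Theorem}
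\begin{Proof}
Write $\theta=\tau_1^*>0$. Under (\ref{eq:old}), the gaps are i.i.d.\ and $a_n=qa_{n-1}+\max\{\gamma,\xi_n\}$. So $\Eb[a_n]$ is bounded, and for some $K$ we have $\Pb[a_n\le K]\ge1/2$ for all $n$.

Suppose $\gamma<p\theta$, and choose $\gamma'\in(\gamma,p\theta)$. If $a_n\le K$ and the next $k$ values of $\xi$ are below $\gamma'$, then $a_{n+k}\le q^kK+\gamma'/p$. For a large fixed $k$ this bound is below $\theta$. That attempt adds at least a fixed positive amount to $\Gamma$.

Suppose $\gamma\ge p\theta$. If $\xi_n>(\theta+1)/q$ and $\xi_{n+1}<\gamma/2$, the sensor waits for at least $\gamma/2$ with a full battery and $m>\theta+1$. This also adds at least a fixed positive amount to $\Gamma$.

In each case the event has positive frequency, so (\ref{eq:priced}) proves the claim.
\end{Proof}

The greedy case has a direct check. For $\tau_1=0$ we have $L_0=1/p$, $L_1(a)=1/p-(1-a)$ and $G_1=0$. By (\ref{eq:identity}),
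\[
\Eb[R(T)]=\frac Tp-\Eb\int_0^T(1-m(t))\lv_{E(t)=1}\,dt+O(\sqrt T).
\]
Holding the energy while $m<1$ therefore improves on the greedy value $1/p$.

\subsection{Status Updating With Perfect Feedback}
With perfect feedback, $w_b=qw_{b-1}$ on $[\tau_b,\infty)$ and $w_0=1/p$ on $[\tau_1,\infty)$. The equations in Lemma~\ref{lem:w}.3 then have constant coefficients between consecutive thresholds. So (\ref{eq:bal1})--(\ref{eq:bal2}) involve only elementary functions, for every $B$.

For $B=1$, put $s=\tau_1-a\ge0$. Then $w_1=s+q/p$ and $w_0=s+q/p+e^{-s}$, which gives
\[
\tfrac p2\tau_1^2+q\tau_1=q+pe^{-\tau_1},\qquad \min_\pi J_0=\tau_1+q/p.
\]
This is the best threshold-greedy policy of~\cite{arafaG}. Theorem~\ref{thm:main} shows that it is optimal among all online policies.

For $B=2$ and $p<1$, put $d=\tau_1-\tau_2$. Integrating from $\tau_1$ down to $\tau_2$ gives
\[
\beta_1:=w_1(\tau_2)=\frac1p-e^{-pd},\qquad \beta_0:=w_0(\tau_2)=1+\frac1p-\frac{e^{-pd}-pe^{-d}}{q}.
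\]
For $s=\tau_2-a\ge0$, we have $w_2=s+q\beta_1$, $w_1=w_2+p\beta_1e^{-s}$ and $w_0=w_2+(\beta_0-q\beta_1+p\beta_1s)e^{-s}$. The optimal thresholds thus solve
\[
d=q\beta_1+(\beta_0-q\beta_1+p\beta_1\tau_2)e^{-\tau_2},\qquad \tfrac12\tau_2^2=\beta_1(q-q\tau_2+pe^{-\tau_2}),
\]
and the minimum AoI is $\tau_2+q\beta_1$.

For $p=1/2$, the thresholds are $(2.60,0.90)$ and the minimum AoI is $1.68$, compared with $1.94$ for $B=1$. In the limit $p\to1$, the equations give thresholds $(1.48,0.72)$ and AoI $0.72$, in agreement with the error-free solution~\cite{arafaIT,bsum}.

\section{Conclusions}\label{sec:conclusion}
We determined the AoI-optimal online policy for an EH source with a finite battery and updating erasures, under any memoryless feedback. For Poisson arrivals, its thresholds on the estimated AoI are the unique solution of (\ref{eq:bal1})--(\ref{eq:bal2}). The monotone threshold structure persists under Markovian batch arrivals and random two-way delays. For general energy processes and nonlinear penalties, we proved the monotonicity property (\ref{eq:regret}) but did not construct an average-optimal policy. Another open case is a sensor that may transmit while feedback is outstanding, where the maximum of two online policies need not be online.

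\appendix
\subsection{Proof of Lemma~\ref{lem:unique}}\label{app:unique}
By Theorem~\ref{thm:lower}, $J_0(\pi_{\tau'})<\infty$. So there is a $K$ with $\int_0^T\Pb[m(s)\le K]\,ds\ge T/2$ for all large $T$. It suffices to find $T_0,\eta>0$ such that, from every state with $m\le K$, the expected increase of $\Gamma$ within time $T_0$ is at least $\eta$. Integrating over the starting time then gives $T_0\Eb[\Gamma(T+T_0)]\ge\eta T/2$.

Call it a \emph{burst} if $k$ units arrive within time $\delta$ and the next $k+B$ values of $Q_n$ are at most $q$. Since $\Pb[Q\le q]>0$, a burst has positive probability, independent of the state. After $j$ attempts in a burst, $m\le q^jK+\delta$ until the burst ends. We take $k$ large and $\delta$ small.

If $\tau'_B=0$, no energy is lost, so a burst contains at least $k-B$ attempts. The last has $m\le\tau_B/2$ and adds at least $\min_bG_b(\tau_B/2)>0$ to $\Gamma$.

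If $\tau_B'>0$, the sensor waits with a full battery at some time during the burst. This is clear if an arrival is lost. Otherwise, the first $k-B$ arrivals force at least $k-2B$ attempts. After these, $m<\tau_B'$, and the remaining $B$ arrivals fill the battery. In both cases the sensor reaches the state $(B,\tau'_B)$ within a further time $\tau_B'$.

From that state, consider the following event of positive probability: the next $B+1$ values of $Q_n$ are at most $q$, one unit arrives shortly after the first attempt, and no other unit arrives until the battery is empty. On this event, for each $b\ge1$, the sensor waits at level $b$ while $m$ crosses a fixed left neighborhood of $\tau'_b$, and then attempts at $(b,\tau_b')$.

Choose $b$ with $\tau_b'\ne\tau_b$. By Lemma~\ref{lem:sign}, the attempt adds a fixed positive amount to $\Gamma$ if $\tau'_b<\tau_b$, and the waiting does so if $\tau_b'>\tau_b$. \hfill$\blacksquare$

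\subsection{Proof of Lemma~\ref{lem:discount}}\label{app:discount}
We drop the subscript $\alpha$. Let $W$ be the infimum over policies with $l_1=0$, and set $W=\infty$ when $b=0$. Here $S=l_\nu+D'_\nu$ is the first delivery time.

For fixed attempt times $\pi=\{l_n\}$, the discounted cost is affine in the initial AoI, with slope
\[
s(\pi):=\Eb\int_0^Se^{-\alpha t}dt\le1/\alpha.
\]
Hence $V$, and $W$ for $b\ge1$, are finite, nondecreasing and Lipschitz in $a$. Also, $V$ is nonincreasing in $b$, so $V\ge v$. By (\ref{eq:regret}), the set $\{V=W\}$ equals $\{a\ge\tau^\alpha_{i,b}\}$ for some $\tau^\alpha_{i,b}\in[0,\infty]$ that are nonincreasing in $b$.

\emph{Step 1: The threshold policy is optimal.} Let $x(t)$ be the state when no attempt is made. The dynamic programming equations are
\begin{align*}
V(x)&=\inf_\sigma\Eb\Big[\int_0^\sigma e^{-\alpha t}(a+t)\,dt+e^{-\alpha\sigma}W(x(\sigma))\Big],\\
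W(x)&=\Eb\Big[\int_0^{D_1}e^{-\alpha t}\Delta(t)\,dt+e^{-\alpha D_1}V(x_1)\Big]\quad\text{with }l_1=0.
\end{align*}
The infimum is over stopping times, and the terminal term is zero when $\sigma=\infty$. For ``$\ge$'', condition on the observed history. The continuation is an online policy whose cost is affine in the true AoI, which may therefore be replaced by its estimate. For ``$\le$'', paste together near-optimal policies chosen on a countable grid of values of $a$, using the slope bound.

Since waiting is allowed, $H_t:=\int_0^te^{-\alpha z}(a+z)\,dz+e^{-\alpha t}V(x(t))$ is a bounded right-continuous submartingale. A minimizing sequence $\sigma_k$ therefore has $\Eb[H_{\sigma_k}]\to V(x)$. Along a subsequence, it also has $e^{-\alpha\sigma_k}(W-V)(x(\sigma_k))\to0$ almost surely.

Let $\sigma^*$ be the entrance time of $\{V=W\}$. Almost surely, no jump occurs exactly when $a+t$ equals a threshold. So $W-V$ is bounded away from zero along the path on compact subsets of $[0,\sigma^*)$, and on all of $[0,\sigma^*)$ if $\sigma^*$ is a jump time. Thus $H_{\min(\sigma_k,\sigma^*)}\to H_{\sigma^*}$ almost surely, and optional sampling gives $\Eb[H_{\sigma^*}]=V(x)$. So $\sigma^*$ attains the infimum.

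Iterate this over rounds. Only finitely many attempts occur in finite time and $V\ge0$, so the threshold policy has cost at most $V$.

\emph{Step 2: A bound on $\alpha v$.} Let $i^*$ attain the minimum defining $v$. Let $\rho$ be the time for $(I,E)$ to reach $(i^*,B)$ without attempts. It is a hitting time in a finite chain, so its second moment is bounded uniformly in the starting point and in $i^*$.

From $(i^*,B,0)$, repeat the following cycle: make one attempt, finish the round, wait one time unit, and wait until $(I,E)=(i^*,B)$. Group the cycles into blocks, each ending with its first successful cycle. The block lengths $X_k\ge1$ are i.i.d.\ with finite second moment. The AoI in block $k$ is at most $X_{k-1}+X_k$, where $X_0:=0$. Hence $v\le2\Eb[X_1^2]/(1-e^{-\alpha})$, and $\alpha v\le\Lambda$ for a constant $\Lambda$.

\emph{Step 3: Relative values and slopes.} Under any policy from $x$, the cost after the round containing $S$ is at least $v$, discounted from the end of that round. That round ends by $S+D_\nu$, and $\Eb[D_\nu]\le\Eb[D_1]/p$. Using $a+t-\Lambda\ge1+a-\max\{1+\Lambda-t,0\}$, we get
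\begin{equation}\label{eq:slope}
\text{cost}(\pi)-v\ge\Eb\int_0^Se^{-\alpha t}(a+t-\Lambda)\,dt-\frac{\Lambda\Eb[D_1]}p\ge(1+a)s(\pi)-C_1,
\end{equation}
where $C_1:=(1+\Lambda)^2/2+\Lambda\Eb[D_1]/p$.

In particular, the optimal policy from $(i^*,B,0)$ has slope at most $C_1$. From any $x$, wait until $\rho$ and then use the attempt times of that policy. This gives
\[
V(x)-v\le\Eb[a\rho+\rho^2/2+C_1(a+\rho)]\le C_2(1+a)
\]
for a constant $C_2$. By (\ref{eq:slope}), the optimal policy from every state has slope at most $K:=C_1+C_2$. Hence $V$ is $K$-Lipschitz in $a$.

\emph{Step 4: A bound on the thresholds.} Let $b\ge1$ and $a<\tau^\alpha_{i,b}$, so that the optimal first attempt time $\sigma$ is positive. Move this attempt to time zero and keep all other attempt times. The result is an online policy, and it is feasible by (\ref{eq:feasible}).

If $Z_1=0$, the AoI is unchanged. If $Z_1=1$, it falls by $a$ on $[D_1',\sigma+D_1')$, and rises by $\sigma$ from $\sigma+D_1'$ until the next delivery. By Step~3, the latter period has conditional expected discounted length at most $e^{-\alpha(\sigma+D_1')}(D_1+K)$.

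The time $\sigma$ is independent of $(Z_1,D_1',D_1)$, so optimality requires
\[
a\,\Eb[Z_1e^{-\alpha D_1'}]\;\Eb\Big[\frac{1-e^{-\alpha\sigma}}\alpha\Big]\le\Eb[Z_1e^{-\alpha D_1'}(D_1+K)]\;\Eb[\sigma e^{-\alpha\sigma}].
\]
Since $\sigma e^{-\alpha\sigma}\le(1-e^{-\alpha\sigma})/\alpha$, we obtain $a\le K+\Eb[D_1]/\Eb[Z_1e^{-D_1'}]$. This bounds $\tau^\alpha_{i,b}$ uniformly in $\alpha$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{kaul} S.~Kaul, R.~Yates, and M.~Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{survey} R.~D. Yates, Y.~Sun, D.~R. Brown III, S.~K. Kaul, E.~Modiano, and S.~Ulukus, ``Age of information: An introduction and survey,'' arXiv:2007.08564.
\bibitem{sun} Y.~Sun, E.~Uysal-Biyikoglu, R.~D. Yates, C.~E. Koksal, and N.~B. Shroff, ``Update or wait: How to keep your data fresh,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~11, 2017.
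\bibitem{pan} J.~Pan, A.~M. Bedewy, Y.~Sun, and N.~B. Shroff, ``Optimal sampling for data freshness: Unreliable transmissions with random two-way delay,'' arXiv:2201.02929.
\bibitem{lazy} R.~D. Yates, ``Lazy is timely: Status updates by an energy harvesting source,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{bcu} B.~T. Bacinoglu, E.~T. Ceran, and E.~Uysal-Biyikoglu, ``Age of information under energy replenishment constraints,'' in \emph{Proc. ITA}, 2015.
\bibitem{wu} X.~Wu, J.~Yang, and J.~Wu, ``Optimal status update for age of information minimization with an energy harvesting source,'' arXiv:1706.05773.
\bibitem{arafaIT} A.~Arafa, J.~Yang, S.~Ulukus, and H.~V. Poor, ``Age-minimal transmission for energy harvesting sensors with finite batteries: Online policies,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~1, 2020.
\bibitem{bsum} B.~T. Bacinoglu, Y.~Sun, E.~Uysal, and V.~Mutlu, ``Optimal status updating with a finite-battery energy harvesting source,'' arXiv:1905.06679.
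\bibitem{fy} S.~Feng and J.~Yang, ``Age of information minimization for an energy harvesting source with updating erasures: Without and with feedback,'' arXiv:1808.05141.
\bibitem{bu} B.~T. Bacinoglu and E.~Uysal-Biyikoglu, ``Scheduling status updates to minimize age of information with an energy harvesting sensor,'' arXiv:1701.08354.
\bibitem{arafaA} A.~Arafa, J.~Yang, S.~Ulukus, and H.~V. Poor, ``Online timely status updates with erasures for energy harvesting sensors,'' arXiv:1811.04912.
\bibitem{arafaG} A.~Arafa, J.~Yang, S.~Ulukus, and H.~V. Poor, ``Timely status updating over erasure channels using an energy harvesting sensor: Single and multiple sources,'' arXiv:2109.06855.
\bibitem{ceran} E.~T. Ceran, D.~G\"und\"uz, and A.~Gy\"orgy, ``Learning to minimize age of information over an unreliable channel with energy harvesting,'' arXiv:2106.16037.
\bibitem{zhu} Y.~Zhu, Y.-H. Lo, Y.~Lin, and Y.~Zhang, ``Age of information for constrained scheduling with imperfect feedback,'' arXiv:2512.02332.
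\bibitem{sayedana} B.~Sayedana and A.~Mahajan, ``Counterexamples on the monotonicity of delay optimal strategies for energy harvesting transmitters,'' arXiv:1910.03556.
\bibitem{topkis} D.~M. Topkis, ``Minimizing a submodular function on a lattice,'' \emph{Oper. Res.}, vol.~26, no.~2, 1978.
\bibitem{gy} P.~Glasserman and D.~D. Yao, \emph{Monotone Structure in Discrete-Event Systems}. Wiley, 1994.
\bibitem{odoni} A.~R. Odoni, ``On finding the maximal gain for Markov decision processes,'' \emph{Oper. Res.}, vol.~17, no.~5, 1969.
\end{thebibliography}

\end{document}
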